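\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sphere}{{\mathbb S}^{d-1}}
\newcommand{\KK}{\mathcal K}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\DeclareMathOperator{\Vol}{V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Shape parameters of fractional Poisson fields and non-uniqueness for radial mean bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariance of a fractional Poisson field with Hurst index $H$ is described by the radial $p$th mean body of its shape parameter, where $p=-2H$. We show that this body does not determine the shape parameter, even under central symmetry. For each $p\in(-1,0)$ and $d>8-4p$, in particular for all $d\geq12$, there are two non-similar smooth origin-symmetric convex bodies in $\R^d$ with the same radial $p$th mean body.

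In every dimension $d\geq2$, we construct a local inverse of the transform near a generic smooth convex body. The nearby bodies that yield the same covariance are parametrised by odd functions on the sphere. In particular, the covariance of the L\'evy fractional Brownian field arises from shape parameters other than balls.
\end{abstract}

\section{Introduction}

The \emph{fractional Poisson field} with Hurst index $H\in(0,\frac12)$ and \emph{shape parameter} $K$, a convex body in $\R^d$, is
\[
 \xi_K(z)=\int_{\R^d\times(0,\infty)}(\ind_{z\in x+rK}-\ind_{0\in x+rK})\,N_H(dx,dr),\qquad z\in\R^d,
\]
where $N_H$ is the Poisson process with intensity $r^{-d-1+2H}dx\,dr$. If $K$ is a ball, then $\xi_K$ has the covariance of the L\'evy fractional Brownian field up to a constant, see \cite{BDE}. Molchanov and Ralchenko \cite[Th.~4.3]{MR} proved that in general
\[
 \E[\xi_K(z_1)\xi_K(z_2)]=\tfrac12\left[\|z_1\|_F^{2H}+\|z_2\|_F^{2H}-\|z_1-z_2\|_F^{2H}\right],
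\]
with the \emph{associated star body} $F=(H/\Vol_d(K))^{1/(2H)}R_{-2H}K$. Here $R_pK$ is the \emph{radial $p$th mean body} of Gardner and Zhang \cite{GZ}.

Three questions on $R_p$ for $p\in(-1,0)$ are left open in \cite{MR}, with reference to \cite{GZ}: whether $R_pK$ is convex, whether it determines $K$, and how to invert the transform. Convexity has since been proved by Haddad \cite{Had} in the plane and by Langharst \cite{Lan} in all dimensions. The Fourier transforms associated with $R_pK$ are described in \cite{LMZ}, and affine isoperimetric inequalities are obtained in \cite{HL}.

Some non-uniqueness is immediate, since $R_pK$ depends only on the covariogram $x\mapsto\Vol_d(K\cap(K+x))$. This function does not distinguish $K$ from $-K$, nor $K_1\times K_2$ from $K_1\times(-K_2)$, which gives non-congruent examples for $d\geq4$, see \cite{Bia}. However, the covariogram determines planar convex bodies up to translation and reflection \cite{AB}, and it determines every origin-symmetric convex body. The latter are also determined by each of the two limits of the suitably normalised family $R_pK$. These are the difference body ($p\to\infty$) and, by Aleksandrov's projection theorem \cite{Gar}, the polar projection body ($p\to-1$). Thus, the symmetric case is the one where uniqueness might be expected. We are not aware of an earlier result that decides it for any $p\in(-1,0)$.

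In this paper we address the questions of uniqueness and inversion. Section~\ref{sec:prelim} collects the necessary facts on cosine transforms. In Section~\ref{sec:local} we show that, near a generic smooth convex body in any dimension $d\geq2$, the covariance of $\xi_K$ and the odd part of the support function of $K$ are local coordinates. Hence such a body shares its radial $p$th mean body with a continuum of non-similar bodies, while a generic symmetric body is locally determined among the symmetric ones. The use of the Nash--Moser theorem with a prescribed odd part follows the work on Zoll metrics in \cite{Gui,AMN}.

Section~\ref{sec:centred} contains the main result, Theorem~\ref{thr:main}: global uniqueness fails for symmetric bodies whenever $d>8+8H$. The examples are bodies of revolution that are $C^2$-close to the ball. Perturbations of this kind have been used for other problems of geometric tomography, see \cite{NRZ}. We place two oscillating belts on the ball and show that their interaction with the poles reverses the orientation of the transform. Global uniqueness for symmetric bodies in dimensions $2\leq d\leq8+8H$ is not decided here.

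\section{Radial mean bodies and cosine transforms}\label{sec:prelim}

Fix $d\geq2$ and $H\in(0,\frac12)$, and denote
\[
 s=2H,\qquad \nu=d/2-1,\qquad \gamma=d/2-s=\nu+1-s .
\]
Origin-symmetric sets are called \emph{centred}, and $\|\cdot\|_F$ is the Minkowski functional of $F$. For $z\in\Sphere$, let $\ell_{z,K}(y)$ be the length of $K\cap(y+\R z)$. By \cite[Lemma~2.1]{GZ} and \cite[Th.~4.3]{MR},
\[
 \Phi_K(z):=\frac1{1-s}\int_{z^\perp}\ell_{z,K}(y)^{1-s}dy
 =\Vol_d(K)\|z\|_{R_{-s}K}^{s}=H\,\E\xi_K(z)^2 .
\]
Thus, $\xi_K$ and $\xi_{K'}$ have the same covariance if and only if $\Phi_K=\Phi_{K'}$. In this case $R_{-s}K=R_{-s}(cK')$ with $c^s=\Vol_d(K)/\Vol_d(K')$. Since $\Phi_{cK}=c^{d-s}\Phi_K$, integration over the sphere shows that similar bodies with the same $\Phi$ are congruent.

Let $\KK$ be the family of convex bodies with $C^\infty$ boundary of positive curvature. We identify a body with its support function $h$, so that $\KK$ is an open convex subset of $C^\infty(\Sphere)$.

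A function on $\Sphere$ is \emph{zonal} if it depends only on the first coordinate. The $L^2$-Sobolev space of order $q$ on $\Sphere$ is denoted by $W^q$ and its norm by $\|\cdot\|_q$. Its subspaces of even and of even zonal functions are $W^q_e$ and $W^q_z$, where $q=\infty$ stands for smooth functions. Further, $(\phi,\psi)$ is the scalar product in $W^0$, and $g\otimes\psi$ is the operator $\phi\mapsto(\phi,\psi)g$.

For a smooth function $a$ on $\Sphere\times\Sphere$, define
\[
 T_a\phi(z)=\int_{\Sphere}|\langle u,z\rangle|^{-s}a(u,z)\phi(u)\,du .
\]
The \emph{cosine transform} $T=T_1$ vanishes on odd functions. It multiplies spherical harmonics of even degree $n$ by
\[
 \lambda_n=(-1)^{n/2}\,2\pi^{(d-1)/2}\,
 \frac{\Gamma(\frac{1-s}2)\Gamma(\frac{n+s}2)}{\Gamma(\frac s2)\Gamma(\frac{n+d-s}2)}
 \sim(-1)^{n/2}c\,n^{-\gamma},
\]
see \cite{Rub}. Here and below $c$ denotes various positive constants. In particular, $T:W^0_e\to W^\gamma_e$ is an isomorphism.

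\begin{lemma}\label{lem:bounded}
There is an integer $j_0$ such that $\|T_a\phi\|_\gamma\leq C\|a\|_{C^{j_0}}\|\phi\|_0$ and, for all $j\geq1$,
\[
 \|\Delta^jT_a\phi-T_a\Delta^j\phi\|_\gamma\leq C_j\sum_{i=1}^{2j}\|a\|_{C^{j_0+i}}\|\phi\|_{2j-i}.
\]
\end{lemma}
\begin{proof}
Expand $a$ in products $b_i(z)c_i(u)$ of spherical harmonics. Then $T_a=\sum b_iTc_i$, which yields the first bound. If $X$ is an infinitesimal rotation, then $XT_a\phi=T_aX\phi+T_{X_ua+X_za}\phi$. The second bound follows, since $\Delta$ is a sum of squares of such vector fields.
\end{proof}

\begin{lemma}\label{lem:fredholm}
Let $a$ be positive and even in $z$. Then $T_a:W^0_e\to W^\gamma_e$ is a Fredholm operator of index zero, and $\phi\in W^0_e$ is smooth if $T_a\phi$ is smooth. If $a$ is invariant under simultaneous rotations of $u$ and $z$ about the first axis, the same holds for $T_a:W^0_z\to W^\gamma_z$.
\end{lemma}
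\begin{proof}
We may symmetrise $a$ in $u$, so that all $b_i$ and $c_i$ above are even. On even functions, $T$ is the product of an elliptic pseudodifferential operator and $\exp\{\frac{\imath\pi}2(\sqrt{\nu^2-\Delta}-\nu)\}$. By Egorov's theorem \cite{Tay}, $T^{-1}b_iT$ is a pseudodifferential operator of order zero. Its principal symbol is $b_i$ transported by the geodesic flow for time $\pi/2$, that is, $b_i(\xi/|\xi|)$.

Hence $T^{-1}T_a=\sum(T^{-1}b_iT)c_i$ has the principal symbol $a(u,\xi/|\xi|)>0$ and is elliptic. The homotopy $1-\tau+\tau a$ shows that the index is zero. In the invariant case all these operators commute with averaging over rotations about the axis.
\end{proof}

\section{Variation of the shape parameter}\label{sec:local}

\subsection{The derivative}

We use the following form of the Nash--Moser theorem, see \cite[Th.~II.3.1.1 and III.1.1.1]{Ham}. A smooth tame map between tame Fr\'echet spaces is a local diffeomorphism on an open set if its derivatives there are invertible and their inverses form a continuous tame family.

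For $h\in\KK$, let $x(u)$ be the boundary point with outer normal $u$, and let $\mathcal C_h(u)$ be the reciprocal Gauss curvature at this point. Related variational formulae for chord integrals can be found in \cite{LXYZ,Cai}.

\begin{lemma}\label{lem:derivative}
The chord through $x(u)$ parallel to $z$ has length $|\langle u,z\rangle|L_h(u,z)$, where $L_h$ is smooth, positive and even in $z$. Put $a_h=L_h^{-s}\mathcal C_h$. The maps $h\mapsto a_h$ and $h\mapsto\Phi_h$ are smooth tame, and $D\Phi(h)=T_{a_h}$.
\end{lemma}
\begin{proof}
Assume that the origin is an interior point of $K$. Let $Q$ be a fixed smooth convex non-decreasing function of $\|x\|_K$ which is constant near the origin and equals $\|x\|_K^2$ near $\partial K$. The other end of the chord is $x+\ell z$, where $x=x(u)$ and $\ell$ solves
\[
 \int_0^1\langle\nabla Q(x+\lambda\ell z),z\rangle\,d\lambda=0 .
\]
The left-hand side has a positive derivative in $\ell$, so $\ell$ is smooth in $(u,z)$. Taylor's formula gives
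\[
 L_h(u,z)=|\nabla Q(x)|\Big/\int_0^1(1-\lambda)D^2Q(x+\lambda\ell z)(z,z)\,d\lambda .
\]
This construction involves only differential operators, compositions, integration and inversion of diffeomorphisms. All of these are smooth tame \cite[Sec.~II.2]{Ham}.

Consider the bodies $h+\tau\phi$. The length of the chord on a fixed line parallel to $z$ is continuous in $\tau$ and is positive on an interval. On this interval its derivative is the sum of $\phi(u)/|\langle u,z\rangle|$ over the normals $u$ at the two ends. Integrating over $\tau$ and $y\in z^\perp$, and changing the variable from $y$ to $u$, we obtain
\[
 \Phi_{h+\phi}-\Phi_h=\int_0^1T_{a_{h+\tau\phi}}\phi\,d\tau .
\]
Thus $D\Phi(h)=T_{a_h}$. By homogeneity, $(d-s)\Phi_h=T_{a_h}h$, and this map is smooth tame by Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{Local inverse}

Denote by $h^-$ the odd part of $h$.

\begin{lemma}\label{lem:NM}
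Let $h_0\in\KK$.
\begin{enumerate}
\item[(i)] If $T_{a_{h_0}}$ is injective on $W^0_e$, then $h\mapsto(\Phi_h,h^-)$ is a local diffeomorphism at $h_0$ to the space of pairs of an even and an odd smooth function.
\item[(ii)] If $h_0,g_*,\psi_*\in W^\infty_z$ and $T_{a_{h_0}}-g_*\otimes\psi_*$ is injective on $W^0_z$, then $h\mapsto\Phi_h-(h,\psi_*)g_*$ is a local diffeomorphism of $W^\infty_z$ at $h_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_h=T_{a_h}$ in (i) and $A_h=T_{a_h}-g_*\otimes\psi_*$ in (ii). By Lemmas~\ref{lem:bounded} and~\ref{lem:fredholm}, for $h$ near $h_0$ these are isomorphisms between the respective subspaces of $W^0$ and $W^\gamma$, with uniformly bounded inverses. They are also bijective on smooth functions. Let $A_h\phi=g$. Applying the bound for the inverse to $\Delta^j\phi$ gives
\[
 \|\phi\|_{2j}\leq C_j\Big(\|g\|_{2j+\gamma}+\|\phi\|_0+\sum_{i=1}^{2j}\|a_h\|_{C^{j_0+i}}\|\phi\|_{2j-i}\Big).
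\]
By interpolation, the sum is at most an arbitrarily small multiple of $\|\phi\|_{2j}$ plus a multiple of $\|a_h\|_{C^{j_0+2j}}\|\phi\|_0$. Hence
\[
 \|\phi\|_{2j}\leq C_j'\big(\|g\|_{2j+\gamma}+\|a_h\|_{C^{j_0+2j}}\|g\|_\gamma\big).
\]
So the inverses are tame, and they are continuous by the resolvent identity. In (i), the derivative of the map is triangular with the diagonal entries $A_h$ and the identity. The Nash--Moser theorem applies in both cases.
\end{proof}

\begin{theorem}\label{thr:local}
For all $d\geq2$ and $H\in(0,\frac12)$, there is an open dense set $\mathcal G\subset\KK$ such that $h\mapsto(\Phi_h,h^-)$ is a local diffeomorphism at each point of $\mathcal G$. This set contains the balls, and its centred members are dense among the centred members of $\KK$.
\end{theorem}
\begin{proof}
Let $\mathcal G$ consist of all $h$ such that $T_{a_h}:W^0_e\to W^\gamma_e$ is invertible. This set is open, and it contains the balls, for which $a_h$ is constant. By Lemma~\ref{lem:NM}, it remains to prove density.

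Let $h\in\KK$ be a polynomial and $h_\tau=1-\tau+\tau h$. Then $a_{h_\tau}(u,z)$ is real analytic in $(\tau,u,z)$. Indeed, short chords lie in the region where $Q=\|x\|^2_K$ is analytic, and the other chords meet the analytic boundary transversally. Thus $T_{a_{h_\tau}}$ is an analytic family of Fredholm operators that is invertible at $\tau=0$. By the analytic Fredholm theorem, it is invertible for all but finitely many $\tau\in[0,1]$. So $h$ lies in the closure of $\mathcal G$. Finally, polynomials are dense in $C^\infty(\Sphere)$, and even polynomials are dense in $W^\infty_e$.
\end{proof}

\begin{corollary}\label{cor:continuum}
Each $K\in\mathcal G$ belongs to a continuum of pairwise non-similar convex bodies whose fractional Poisson fields have the same covariance. After rescaling, all of them have the radial mean body $R_{-2H}K$.
\end{corollary}
\begin{proof}
Take a non-zero harmonic $Y$ of degree three with $(h,Y)\geq0$. For small $t\geq0$, Theorem~\ref{thr:local} provides $h_t$ with $\Phi_{h_t}=\Phi_h$ and $h_t^-=h^-+tY$. The $L^2$-norm of the degree three component of $h_t$ is invariant under isometries and strictly increases in $t$. So these bodies are not congruent, and hence not similar.
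\end{proof}

\begin{example}
If $K$ is a ball, the bodies $h_t$ with $t>0$ have no centre of symmetry, yet their radial mean bodies are balls. Their fields have the covariance of the L\'evy fractional Brownian field up to a constant. Moreover, every centred star body that is sufficiently $C^\infty$-close to a ball is the associated star body of $\xi_K$ for a locally unique centred $K$.
\end{example}

\subsection{A criterion for non-uniqueness}

\begin{proposition}\label{prop:fold}
Let $g_*,\psi_*\in W^\infty_z$, and consider a continuous path in $\KK\cap W^\infty_z$ on which $A_h=T_{a_h}-g_*\otimes\psi_*$ is injective on $W^0_z$. If
\[
 e(h)=1+(A_h^{-1}g_*,\psi_*)
\]
takes both signs on the path, then $\Phi$ is not injective on any neighbourhood of the path in $W^\infty_z$.
\end{proposition}
\begin{proof}
Suppose that $\Phi$ is injective on a connected open neighbourhood $\mathcal U$ of the path. We may assume that $A_h$ is invertible on $\mathcal U$. Near any point of $\mathcal U$, let $g\mapsto h(g)$ be the inverse of the map from Lemma~\ref{lem:NM}(ii). Then
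\[
 \Phi_{h(g+tg_*)}=g+\beta_g(t)g_*,\qquad \beta_g(t)=t+(h(g+tg_*),\psi_*),
\]
and $\beta_g'(t)=e(h(g+tg_*))$.

By injectivity, $\beta_g$ is strictly monotone on a small interval. By continuity, the direction of monotonicity is the same for all nearby $g$. Hence $e$ has locally a constant weak sign and does not vanish identically on any open set. The interiors of $\{e\geq0\}$ and $\{e\leq0\}$ are therefore disjoint, non-empty and cover $\mathcal U$, which is a contradiction.
\end{proof}

\section{Centred shape parameters with the same associated star body}\label{sec:centred}

\subsection{Main result and construction}

\begin{theorem}\label{thr:main}
Let $H\in(0,\frac12)$ and $d>8+8H$. Every $C^2$-neighbourhood of the unit ball contains two non-similar centred bodies of revolution $K,K'\in\KK$ such that $\xi_K$ and $\xi_{K'}$ have the same covariance. In particular, $R_{-2H}K=R_{-2H}(cK')$ for some $c>0$.
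\end{theorem}

The proof occupies the rest of the paper. Let $k\to\infty$ along multiples of four, and put
\[
 \delta=k^{s-d/4},\qquad \eps=\delta k^2,\qquad k_1=2k,\qquad k_2=k .
\]
Since $d>8+4s$,
\begin{equation}\label{eq:param}
 \eps\to0,\qquad \nu>3,\qquad\gamma>4,\qquad \delta^2k^{\gamma-s}=1 .
\end{equation}
Fix a non-zero smooth function $\chi\geq0$ supported within distance $1/100$ of $\pi/8$. Define even functions $f_1,f_2$ on $\R$, vanishing outside $[-1,1]$, by
\begin{align*}
 f_1(\cos\theta)&=\chi(\theta)\cos\big((2k+\nu)\theta-\nu\pi/2\big),\\
 f_2(\cos\theta)&=\chi(\theta/2)\cos\big((k+\nu/2)\theta\big),\qquad 0\leq\theta\leq\pi/2 .
\end{align*}
Thus $f_i(\cos\theta)=\chi_i(\theta)\cos(k_i\theta+\vartheta_i(\theta))$ with fixed smooth $\chi_i$ and $\vartheta_i$. The supports lie near $\theta=\pi/8$ and $\theta=\pi/4$, respectively. Let $\tau_1=1$, let $\tau_2=\tau$ range over a fixed bounded interval, and put
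\[
 f=\delta(\tau_1f_1+\tau_2f_2),\qquad K_\tau=\{x\in\R^d:\ |x|^2\leq1+f(x_1)\}.
\]
Then $|f^{(j)}|\lesssim\delta k^j$ for each $j$. So $K_\tau\in\KK$ for large $k$, and $K_\tau$ converges to the unit ball in $C^2$. Constants implied by $\lesssim$ may depend on the order of differentiation. They do not depend on $k$, $\tau$, points of the sphere or dyadic scales.

We shall apply Proposition~\ref{prop:fold} to the path $K_\tau$, after showing that the derivative of $\Phi$ is asymptotically a finite-rank perturbation of $T$. The following consequence of interpolation is used repeatedly. If $j>\gamma$, then
\begin{equation}\label{eq:interp}
 \|g\|_0=o(M)\ \text{ and }\ \|g\|_j\lesssim Mk^j\quad\Longrightarrow\quad\|g\|_\gamma=o(Mk^\gamma).
\end{equation}

\subsection{Zonal functions}

For $u,z\in\Sphere$ write
\[
 u_1=\cos\theta,\quad\rho=\sin\theta,\qquad m=z_1=\sin\alpha,\quad\zeta=\cos\alpha .
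\]
If $u$ is rotated at random about the first axis, then $\langle u,z\rangle$ is distributed as
\begin{equation}\label{eq:v}
 v=mu_1+\zeta\rho\,\omega,
\end{equation}
where $\omega$ has the density $\kappa(\omega)=c(1-\omega^2)^{\nu-1}$ on $[-1,1]$. Denote the Fourier transform of $\kappa$ by $\hat\kappa$.

Let $P_n$ be the Gegenbauer polynomial of index $\nu$ with $P_n(1)=1$, and let $Y_n$ be its positive multiple with unit norm in $W^0$. We use the following classical facts \cite{Sze}:
\begin{align}
 |P_n(\cos\theta)|&\lesssim(1+n\sin\theta)^{-\nu},\label{eq:Pbound}\\
 P_n(\cos\theta)&=\hat\kappa(n\theta)+o(1)\quad\text{for bounded }n\theta,\label{eq:MH}\\
 P_n(\cos\theta)&=c(n\sin\theta)^{-\nu}\big[\cos((n+\nu)\theta-\nu\pi/2)+O(1/n)\big].\label{eq:Darboux}
\end{align}
The last formula is uniform on compact subsets of $(0,\pi)$, and it holds for $Y_n$ without the factor $n^{-\nu}$. If $4$ divides $n$ and $\theta=\pi/2-\alpha$, the cosine in \eqref{eq:Darboux} equals $\cos((n+\nu)\alpha)$.

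\begin{lemma}\label{lem:zonal}
\begin{enumerate}
\item[(i)] For each $b\in C^\infty([0,1])$, the operator $T^{-1}b(m^2)T-b(\rho^2)$ is compact on $W^0_z$.
\item[(ii)] If $g\in W^\infty_z$ is supported in $\{|m|\leq r\}$ with $r\leq1/100$, then $|T^{-1}g(u)|\lesssim\rho^{s-d}\|g\|_{L^1}$ for $\rho\geq4r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the basis $Y_0,Y_2,\dots$, multiplication by the square of the first coordinate is a tridiagonal matrix whose diagonals converge to $\frac14,\frac12,\frac14$. Since $\lambda_{n+2}/\lambda_n\to-1$, conjugation by $T$ changes these limits to $-\frac14,\frac12,-\frac14$. These are also the limits for $\rho^2=1-u_1^2$. This proves the claim for polynomials $b$, and the general case follows by approximation in $C^\infty$.

(ii) Let $\phi=T^{-1}g$. For $x\in\R^{d-1}$, put $u=(1,x)/\sqrt{1+|x|^2}$ and $\mu(x)=u_1^{d-s}\phi(u)$. Define $\tilde g(m/\zeta)=\zeta^sg(z)$. Then $\mu$ is radial and integrable, and
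\[
 \tilde g(y)=2\int_{\R^{d-1}}|y+x_1|^{-s}\mu(x)\,dx .
\]
Hence the radial profile of $\hat\mu$ is $c|\xi|^{1-s}\hat{\tilde g}(\xi)$. Fourier inversion in polar coordinates yields
\[
 \mu(x)=c\int_\R\hat{\tilde g}(\xi)|\xi|^{d-1-s}\hat\kappa(|x|\xi)\,d\xi
 =c|x|^{s-d}\int_\R\tilde g(y)\,(|D|^{d-1-s}\kappa)(y/|x|)\,dy .
\]
The distribution $|D|^{d-1-s}\kappa$ is smooth on $(-1,1)$, because $\kappa$ is smooth there. If $\rho\geq4r$, then $|y|/|x|\leq\frac12$ on the support of $\tilde g$. It remains to note that $\rho=u_1|x|$.
\end{proof}

Let $\Omega=\{u:\rho\leq1/10\}$ be the union of two polar caps, and let $r_0=1/100$. Equip $W^0_z$ with the norm
\[
 \|\phi\|_*=\|\ind_{\Omega^c}\phi\|_0+\delta k^{1/2-s}\|(1+k\rho)\ind_\Omega\phi\|_0 .
\]
Note that $\|\phi\|_*\lesssim\|\phi\|_0$. Let $g\in W^\infty_z$ be supported in $\{|m|\leq r\}$ with $1/k\lesssim r\leq r_0$. Use the boundedness of $T^{-1}:W^\gamma_z\to W^0_z$ for $\rho\leq4r$, and Lemma~\ref{lem:zonal}(ii) with $\|g\|_{L^1}\lesssim r^{1/2}\|g\|_0$ for $\rho\geq4r$. This gives
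\begin{equation}\label{eq:weighted}
 \|T^{-1}g\|_*\lesssim\|g\|_0+\delta k^{1/2-s}\,kr\,\big(\|g\|_\gamma+r^{-\gamma}\|g\|_0\big).
\end{equation}

\subsection{The kernel of the derivative}

Let $x\in\partial K_\tau$ have the normal $u$, and let $t=x_1$. Then $2x-f'(t)e_1=2Nu$, where $N=1+O(\delta k)$ and $t=u_1+O(\delta k)$. Denote $v=\langle u,z\rangle$, $y=mv$ and
\[
 B(w)=\frac{f(t+w)-f(t)-f'(t)w}{w^2}=\int_0^1(1-\lambda)f''(t+\lambda w)\,d\lambda .
\]
The other end $x+\ell z$ of the chord satisfies $\ell(1-m^2B(\ell m))=-2Nv$. By Lemma~\ref{lem:derivative}, the derivative of $\Phi$ at $K_\tau$ is
\begin{equation}\label{eq:DPhi}
 \phi\mapsto T_a(\Lambda\phi),\qquad a=(1-m^2B(w))^s,\qquad \Lambda=(2N)^{-s}\mathcal C_h,
\end{equation}
where $w=w(m,y)$ solves $w-m^2wB(w)=-2Ny$. Write $a-1=m^2G(m,y)$, suppressing the dependence on $u_1$.

\begin{lemma}\label{lem:G}
We have $w=-2Ny+O(\eps/k)$ and, for all $i,j\geq0$,
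\begin{equation}\label{eq:G}
 |\partial_m^i\partial_y^jG|\lesssim\eps k^j(1+k|y|)^{-1}.
\end{equation}
If $u\in\Omega$, then $|\partial_m^i\partial_y^jG|\lesssim\delta k^j$. In this case $a(u,z)\neq1$ implies $|y|,|m|,\zeta\geq c$.
\end{lemma}
\begin{proof}
Using the integral for $k|w|\leq1$ and the quotient otherwise, we obtain $|B^{(j)}(w)|\lesssim\eps k^j(1+k|w|)^{-1}$. So $W=kw$ solves
\[
 W-m^2WB(W/k)=-2Nky,
\]
and $WB(W/k)$ is $O(\eps)$ together with all its derivatives. Hence $W=-2Nky+O(\eps)$, and all derivatives of $W$ of positive order in $(m,ky)$ are bounded. The chain rule gives \eqref{eq:G}.

If $u\in\Omega$, then $x=u$, $N=1$ and $B(w)=f(t+w)/w^2$. This vanishes for $|w|\leq c$, so $|B^{(j)}|\lesssim\delta k^j$. Moreover,
\begin{equation}\label{eq:tprime}
 t+w=\langle u,e_1-2mz\rangle+O(\delta).
\end{equation}
The unit vector $e_1-2mz$ makes the angle $2|\alpha|$ with $e_1$. Therefore $t+w$ can belong to the support of $f$ only if $2|\alpha|$ stays away from $0$ and $\pi$.
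\end{proof}

For $\phi\in W^0_z$, we have $(T_a-T)\phi(z)=\int J(z,u)\phi(u)\,du$ with
\[
 J(z,u)=\int_{-1}^1\Theta(m,y)\kappa(\omega)\,d\omega,\qquad
 \Theta(m,y)=|m|^{2+s}|y|^{-s}G(m,y).
\]
Here $v$ is given by \eqref{eq:v}, so that $y=m^2u_1+\sigma\omega$ with $\sigma=m\zeta\rho$. The kernel $J$ is even and zonal in each argument.

Decompose $\kappa=\sum_{l\geq0}\kappa_l$ smoothly and dyadically at $\pm1$. The even function $\kappa_l$ is supported in a set $I_l$ of measure $\lesssim2^{-l}$, and $|\kappa_l^{(j)}|\lesssim2^{l(j+1-\nu)}$. For $l\geq1$, we may assume that $|\omega|\geq\frac12$ on $I_l$. Let $J=\sum J_l$ be the corresponding decomposition.

On the support of $\Theta$, put $\Theta^*=\eps m^2|v|^{-s}(1+k|y|)^{-1}$ if $u\notin\Omega$ and $\Theta^*=\delta$ if $u\in\Omega$. Put $\Theta^*=0$ elsewhere, and let
\[
 M_l=2^l\int_{I_l}\Theta^*\,d\omega .
\]
Below $\nabla$ acts on $z$. Note that $|\sigma|\leq\min(|m|,\zeta)$ and $|\nabla^j\sigma|\lesssim|\sigma|^{1-j}$.

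There are two ways to differentiate $J_l$. First, take $y$ as the integration variable. Each derivative then falls on a function of $m$ or on $|\sigma|^{-1}\kappa_l((y-m^2u_1)/\sigma)$, and so
\begin{equation}\label{eq:A}
 |\nabla^jJ_l|\lesssim2^{-l\nu}M_l\,(2^l/|\sigma|)^j .
\end{equation}
Second, suppose that $k|\sigma|\gtrsim1$ and that $|v|\geq c$ for all $\omega\in I_l$ in the support of $\Theta$. Differentiating with $\omega$ fixed and using Lemma~\ref{lem:G}, we obtain
\begin{equation}\label{eq:B}
 |\nabla^jJ_l|\lesssim2^{-l\nu}M_l\,k^j .
\end{equation}

Let $\beta$ be a cut-off function with $|\nabla^j\beta|\lesssim r^{-j}$, supported in a set $D$ where $|\sigma|\asymp r\gtrsim1/k$. Assume that \eqref{eq:B} holds and $M_l\leq M$ on $D$ for all $l\geq l_0$. Interpolation between integer orders gives
\[
 \|\beta J_l\|_q\lesssim M|D|^{1/2}2^{-l\nu}\min(k,2^l/r)^q
\]
for real $q\geq0$. Splitting the sum over $l$ at $2^l=kr$ yields
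\begin{equation}\label{eq:C}
 \Big\|\beta\sum_{l\geq l_0}J_l(\cdot,u)\Big\|_q\lesssim M|D|^{1/2}k^q(kr)^{-\nu},\qquad q>\nu .
\end{equation}

\subsection{Finite-rank approximation}

Fix a smooth even function $\eta$ that is supported in $[-1,1]$ and equals one near zero. For $i=1,2$, define
\begin{align*}
 g_i(z)&=-\tfrac s4|m|^{-2-s}f_i(1-2m^2),&\qq_i&=k^{-\gamma}T^{-1}g_i,\\
 \varphi_i(u)&=\delta k^\gamma P_{k_i}(u_1),&\psi_i(u)&=\rho^{-2-s}f_i(u_1).
\end{align*}
Then $\|\qq_i\|_0\lesssim1$ and, by \eqref{eq:Pbound}, $\|\varphi_i\|_0\lesssim\delta k^{1-s}\to0$. Since $2\nu+2=d$,
\begin{equation}\label{eq:CS}
 \int_\Omega(1+k\rho)^{-2\nu-2}du\lesssim k^{1-d}.
\end{equation}
Also $\gamma-(d-1)/2=\frac12-s$. The Cauchy--Schwarz inequality now shows that $|(\phi,\varphi_i)|+|(\phi,\psi_i)|\lesssim\|\phi\|_*$.

\begin{lemma}\label{lem:caps}
Uniformly over $\phi\in W^0_z$ supported in $\Omega$,
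\[
 \Big\|T^{-1}(T_a-T)\phi-\sum_i\tau_i(\phi,\varphi_i)\qq_i\Big\|_0=o(1)\|\phi\|_* .
\]
\end{lemma}
\begin{proof}
For $u\in\Omega$ and $q>\nu$, we have
\[
 \|J(\cdot,u)\|_q\lesssim\delta k^q(1+k\rho)^{-\nu}.
\]
If $k\rho\geq1$, this follows from Lemma~\ref{lem:G} and \eqref{eq:C} with $r=\rho$. If $k\rho\leq1$, it suffices to differentiate $\Theta(m,m\langle u,z\rangle)$ before averaging over rotations of $u$. By \eqref{eq:Pbound}, the same bound holds for
\[
 d_u=J(\cdot,u)-\delta\sum_i\tau_iP_{k_i}(u_1)g_i .
\]

Now let $k\rho$ be bounded and, by symmetry, $u_1>0$ and $\alpha>0$. Where $\Theta\neq0$, we have $v=m+o(1)$ and $w=-2m^2+o(1)$. By \eqref{eq:tprime}, $t+w=\cos(2\alpha+\rho\omega)+o(1/k)$. Hence
\[
 \Theta=-\tfrac s4m^{-2-s}f(\cos(2\alpha+\rho\omega))+o(\delta).
\]
The mean of $f_i(\cos(2\alpha+\rho\omega))$ over $\omega$ is $f_i(\cos2\alpha)\hat\kappa(k_i\rho)+o(1)$. By \eqref{eq:MH}, $d_u=o(\delta)$ uniformly, and so $\|d_u\|_\gamma=o(\delta k^\gamma)$ by \eqref{eq:interp}.

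The part of the integral \eqref{eq:CS} over $\{k\rho>R\}$ is $O(k^{1-d}/R)$. Therefore,
\[
 \int_\Omega\|d_u\|_\gamma^2(1+k\rho)^{-2}du=o(\delta^2k^{1-2s}),
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For directions near the equator, define
\[
 \Psi(x)=\frac s4\int_{-1}^1\frac{1-\cos2x\omega}{|\omega|^{2+s}}\,\kappa(\omega)\,d\omega,
 \qquad \pp_i=\delta\,T^{-1}\big[\eta(km/R)\Psi(k_im)\big].
\]

\begin{lemma}\label{lem:equator}
Let $R=R_k\to\infty$ sufficiently slowly. Then $\|\pp_i\|_*\lesssim1$, $\sup_{\Omega^c}|\pp_i|\to0$ and, uniformly in $u\notin\Omega$,
\[
 \Big\|T^{-1}\big[\eta(m/r_0)J(\cdot,u)\big]-\sum_i\tau_i\psi_i(u)\pp_i\Big\|_*\to0 .
\]
\end{lemma}
\begin{proof}
Fix $R\geq1$ first. Split $(\eta(m/r_0)-\eta(km/R))J$ into pieces $\beta_rJ$ supported where $|m|\asymp r$, for dyadic $r$ with $R/k\lesssim r\leq r_0$. For $l\geq1$ we have $|v|\geq c$ and $M_l\lesssim\delta kr$. Also $M_0\lesssim\delta(kr)^2$ and $|J|\lesssim\delta(kr)^2=\eps r^2$. Apply \eqref{eq:C} to the terms $l\geq1$ and \eqref{eq:A} to $l=0$:
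\[
 \|\beta_rJ\|_\gamma+r^{-\gamma}\|\beta_rJ\|_0
 \lesssim\delta k^{\gamma-1/2}\big[(kr)^{3/2-\nu}+(kr)^{5/2-\gamma}\big]
 \lesssim\delta k^{\gamma-1/2}(kr)^{-3/2}.
\]
By \eqref{eq:weighted} and \eqref{eq:param}, $\|T^{-1}(\beta_rJ)\|_*\lesssim\eps r^{5/2}+(kr)^{-1/2}$. Summation over $r$ gives
\begin{equation}\label{eq:tail}
 \big\|T^{-1}\big[(\eta(m/r_0)-\eta(km/R))J\big]\big\|_*\lesssim\eps+R^{-1/2}.
\end{equation}

Now let $|m|\leq R/k$, where $\Theta=m^2|v|^{-s}G(m,mv)$. Differentiate $J_0$ with $v$ fixed and $J-J_0$ with $\omega$ fixed. This gives $|\partial_m^jJ|\leq C_{R,j}\delta k^j$. By Lemma~\ref{lem:G}, $w=-2m\rho\omega+o(1/k)$, and $t=u_1+o(1/k)$. So, for $u_1\geq0$,
\[
 f''(t+\lambda w)=-\delta\sum_i\tau_ik_i^2\rho^{-2}\chi_i(\theta)
 \cos\big(k_i\theta+\vartheta_i(\theta)+2\lambda k_im\omega\big)+o(\eps).
\]
Insert this into $a-1=-sm^2B(w)+O(\delta^2)$. Note that $|v|^{-s}-|\rho\omega|^{-s}\to0$ in $L^1(d\omega)$, that $\kappa$ is even, and that $\int_0^1(1-\lambda)\cos(\lambda x)\,d\lambda=(1-\cos x)/x^2$. We obtain, uniformly in $m$ and $u$,
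\[
 J=\delta\sum_i\tau_i\psi_i(u)\Psi(k_im)+o(\delta).
\]
By \eqref{eq:interp} with $M=\delta k^{-1/2}$ and \eqref{eq:weighted},
\begin{equation}\label{eq:centre}
 \Big\|T^{-1}[\eta(km/R)J]-\sum_i\tau_i\psi_i(u)\pp_i\Big\|_*\to0 .
\end{equation}

The case $R=1$ of the derivative bounds, together with \eqref{eq:weighted} and \eqref{eq:tail}, shows that $\|T^{-1}[\eta(km/R)J]\|_*$ is bounded independently of $R$. In \eqref{eq:centre}, take $\tau=1$ and a point $u$ where $|\psi_i(u)|\geq c$. The other function $\psi_j$ vanishes there, so $\limsup_k\|\pp_i\|_*$ is bounded independently of $R$. Lemma~\ref{lem:zonal}(ii) gives $|\pp_i|\leq C_R\delta$ outside $\Omega$. A diagonal choice of $R_k$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:rest}
If $\phi\in W^0_z$ vanishes on $\Omega$, then
\[
 \big\|(1-\eta(m/r_0))(T_a-T)\phi\big\|_\gamma\lesssim\eps\|\phi\|_0 .
\]
\end{lemma}
\begin{proof}
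By a fixed partition of unity, it suffices to treat two regions.

\emph{The region $\zeta\leq1/10$.} If $|v|<1/10$, then $|u_1|\leq0.21$, and neither $t$ nor $t+w$ is in the support of $f$. Thus $|v|\geq1/10$ on the support of $\Theta$, and $M_l\lesssim\eps/k$. On the set where $\zeta\asymp r\geq1/k$, we have $|\sigma|\asymp r$ and $|D|^{1/2}\lesssim r^{\nu+1/2}$. By \eqref{eq:C}, this set contributes at most a multiple of $\eps k^{-s}r^{1/2}$ to $\|J(\cdot,u)\|_\gamma$. For $\zeta\lesssim1/k$, differentiation before averaging gives the same bound with $r=1/k$. The sum over dyadic $r$ is $O(\eps)$.

\emph{The region $|m|,\zeta\geq c$.} Here $|\sigma|\asymp1$. Write
\[
 G(m,y)=G(m,0)\,\eta(kv)+\tilde G(m,y),\qquad v=y/m .
\]
The operator with the kernel $|\langle u,z\rangle|^{-s}\eta(k\langle u,z\rangle)$ is bounded from $W^0$ to $W^\gamma$ uniformly in $k$. Indeed, by the Funk--Hecke formula its eigenvalues are
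\[
 c\int|v|^{-s}\eta(kv)P_n(v)(1-v^2)^{\nu-1/2}dv .
\]
On $|v|\leq\frac12$, the function $P_n(v)(1-v^2)^{\nu-1/2}$ is $O(n^{-\nu})$. By the Gegenbauer equation, it has the primitive $-(1-v^2)^{\nu+1/2}P_n'(v)/(n(n+2\nu))$, which is $O(n^{-\nu-1})$. Splitting the integral at $|v|=1/n$ and integrating by parts on the outer part gives $O(n^{-\gamma})$.

Further, $m^2G(m,0)=(1-m^2f''(t)/2)^s-1$ is a power series in $m^2$. Its $j$th coefficient is a function of $u$ bounded by $(C\eps)^j$, $j\geq1$. Hence the first term in the decomposition of $G$ gives an operator of norm $O(\eps)$.

The function $\tilde G$ satisfies \eqref{eq:G} and vanishes at $y=0$. So the corresponding $\tilde\Theta$ satisfies
\[
 |\partial_m^i\tilde\Theta|+k^{-1}|\partial_m^i\partial_y\tilde\Theta|\lesssim b(v):=\eps|v|^{-s}(1+k|v|)^{-1}.
\]
Put $\tilde M_l(z,u)=2^l\int_{I_l}b(v)\,d\omega$. As in \eqref{eq:A}, we may take all derivatives with $y$ fixed. We may also take the first one with $\omega$ fixed and the others with $y$ fixed. Therefore,
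\[
 |\nabla^j\tilde J_l|\lesssim2^{l(j-\nu)}\min(1,k2^{-l})\,\tilde M_l,\qquad j\geq1 ,
\]
and $|\tilde J_l|\lesssim2^{-l\nu}\tilde M_l$.

The integrals of $\tilde M_l$ over $u$ and over $z$ are both $O(\eps k^{s-1})$. For $l=0$, this follows by integrating over $\omega$, since $\int b(v)\,dv\lesssim\eps k^{s-1}$. For $l\geq1$, note that $v=\sin\alpha\cos\theta+\omega\cos\alpha\sin\theta$ is a sinusoid in each of $\theta$ and $\alpha$, with amplitude at least $|\omega|\geq\frac12$.

By the Schur test and interpolation, the operator with the kernel $\tilde J_l$ has norm at most a multiple of $\eps k^{s-1}2^{l(1-s)}\min(1,k2^{-l})$ from $W^0$ to $W^\gamma$. The sum over $l$ is $O(\eps)$.
\end{proof}

Write $\phi=\ind_\Omega\phi+\ind_{\Omega^c}\phi$, and recall that $\psi_i$ vanishes on $\Omega$ and $\|\varphi_i\|_0\to0$. Lemmas~\ref{lem:caps}--\ref{lem:rest} then imply
\begin{equation}\label{eq:finite}
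 T^{-1}T_a=I+\sum_{i=1}^2\tau_i\,(\pp_i\otimes\psi_i+\qq_i\otimes\varphi_i)+o(1)
\end{equation}
in the operator norm of $(W^0_z,\|\cdot\|_*)$, uniformly in $\tau$. All vectors and functionals in \eqref{eq:finite} are bounded in this norm.

\subsection{Change of orientation}

\begin{lemma}\label{lem:pairings}
Let $R_k\to\infty$ sufficiently slowly. For all $i,j$, we have $(\pp_i,\psi_j)\to0$ and $(\qq_i,\varphi_j)\to0$. Further, $(\qq_i,\psi_j)\to0$ unless $(i,j)=(2,1)$. Both $(\qq_2,\psi_1)$ and $(\pp_1,\varphi_2)$ have finite non-zero limits.
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:equator} and $\|\varphi_j\|_0\to0$.

The function $g_1$ is the sum of two parts supported near $|\alpha|=\pi/16$ and $7\pi/16$. Likewise, $g_2$ has two parts supported near $|\alpha|=\pi/8$ and $3\pi/8$. If $g$ is one of these four parts, then $\qq=k^{-\gamma}T^{-1}g$ is bounded in $W^0$ and converges weakly to zero. If $b(m^2)=1$ on the support of $g$, Lemma~\ref{lem:zonal}(i) gives $\qq=b(\rho^2)\qq+o(1)$. So $\qq$ concentrates where $\theta$ is near the same value as $|\alpha|$, and in the reflected belt. For $\theta\leq\pi/2$, the functions $\psi_1$ and $\psi_2$ are supported near $\pi/8$ and $\pi/4$. Hence the only pairing that can survive is that of $\psi_1$ with the part of $g_2$ near $\pi/8$.

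For $\alpha>0$, this part is $g=-\frac s4m^{-2-s}\chi(\alpha)\cos((2k+\nu)\alpha)$. By \eqref{eq:Darboux} and \eqref{eq:interp},
\[
 \|g+b(m^2)Y_{2k}\|_\gamma=o(k^\gamma),\qquad
 b(\sin^2\alpha)=c\,\chi(\alpha)\sin^{-2-s}\alpha\,\cos^\nu\alpha .
\]
Since $TY_{2k}=\lambda_{2k}Y_{2k}$, Lemma~\ref{lem:zonal}(i) yields $\qq=-c\,b(\rho^2)Y_{2k}+o(1)$ in $W^0$. By \eqref{eq:Darboux}, the oscillating factors of $Y_{2k}$ and $\psi_1$ coincide. Thus $(\qq_2,\psi_1)$ converges to minus the integral of $\chi^2$ against a positive weight.

Finally, $T$ is self-adjoint, so
\[
 (\pp_1,\varphi_2)=\delta^2k^\gamma\lambda_k^{-1}\int_{\Sphere}\eta(km/R)\Psi(2km)P_k(m)\,dz .
\]
We have $P_k(m)=ck^{-\nu}(\cos km+o(1))$ for bounded $km$, and $\delta^2k^{2\gamma-\nu-1}=1$ by \eqref{eq:param}. For fixed $R$, the limit as $k\to\infty$ is therefore
\[
 c\int_\R\eta(x/R)\Psi(2x)\cos x\,dx .
\]
The Fourier transform of $\Psi$ is a compactly supported distribution that equals $-c\,\xi^{-2-s}\kappa(\xi/2)$ on $(0,2)$. So, as $R\to\infty$, the last integral converges to $\frac12\hat\Psi(\frac12)\neq0$.
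\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
By Lemma~\ref{lem:pairings}, $(\pp_1,\varphi_2)(\qq_2,\psi_1)\to c_*\neq0$. This limit does not depend on the range of $\tau$, which we take to be the interval between $0$ and $2/c_*$. Put
\[
 g_*=T\pp_1,\qquad\psi_*=\Lambda\psi_1,
\]
with $\Lambda$ from \eqref{eq:DPhi}. These are smooth even zonal functions. They do not depend on $\tau$, because the boundary of $K_\tau$ near the belts determined by $f_1$ does not. By \eqref{eq:DPhi} and \eqref{eq:finite}, the operator from Proposition~\ref{prop:fold} at $K_\tau$ is
\[
 T(I+\mathcal N+o(1))\Lambda,\qquad
 \mathcal N=\tau\,\pp_2\otimes\psi_2+\qq_1\otimes\varphi_1+\tau\,\qq_2\otimes\varphi_2 .
\]
Lemma~\ref{lem:pairings} gives
\[
 \mathcal N\qq_i=o(1),\qquad \mathcal N\pp_i=\sum_j\tau_j(\pp_i,\varphi_j)\qq_j+o(1).
\]
Hence $\mathcal N^2\pp_i=o(1)$ and $\mathcal N^3=o(1)$. For large $k$, the operator $I+\mathcal N+o(1)$ is invertible for all $\tau$, and its inverse is $I-\mathcal N+\mathcal N^2+o(1)$. Consequently,
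\[
 e(K_\tau)=1+(\pp_1-\mathcal N\pp_1,\psi_1)+o(1)=1-c_*\tau+o(1).
\]
This is positive at $\tau=0$ and negative at $\tau=2/c_*$. By Proposition~\ref{prop:fold}, every neighbourhood of the path contains distinct centred bodies $K,K'$ of revolution about the first axis with $\Phi_K=\Phi_{K'}$. For large $k$, the path is arbitrarily $C^2$-close to the ball.

If $K$ and $K'$ were similar, they would be congruent, so that $K'=OK$ for an orthogonal map $O$. If $O$ preserves the axis, then $OK=K$. Otherwise $K'$ has two axes of revolution and is a ball, and again $K=K'$. Hence the two bodies are not similar.
\end{proof}

By Theorem~\ref{thr:local}, the transform is injective on the centred bodies in a $C^\infty$-neighbourhood of the ball. Theorem~\ref{thr:main} shows that for $d>8+8H$ no $C^2$-neighbourhood has this property.

\end{document}
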